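\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bareps}{\bar\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\traw}{t_{\rm raw}}

\begin{document}

\begin{center}
{\large\bfseries EXACT AND EFFICIENT CONFIDENCE REGIONS FROM\\[2pt] SIGN-FLIPPED RESIDUALS IN ANY DIMENSION}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

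\begin{abstract}
Zinovev recently constructed a confidence ball for the center of $n$ sign-symmetric vectors in $\R^K$ that is valid in finite samples. For the maximum norm and sub-exponential coordinates, he proved that its radius is asymptotically ideal when $\log K=o(n^{1/5})$ and that its coverage is asymptotically nominal when $\log K=o(n^{1/3})$. We prove that, for independent symmetric observations, the radius is asymptotically ideal for every seminorm and in every dimension, provided that the largest observation is negligible in the sum. Both of his ranges extend to $\log K=o(n^{1/2})$. Neither extends further, and for the radius no other procedure can do better. We also give a threshold based on orthogonal sign patterns that has the same validity and asymptotic efficiency. It is exact up to a factor $1-6/n$ in the radius for every sign-symmetric law, and its coverage is asymptotically nominal for $\log K=o(n)$.
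\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $Y_1,\dots,Y_n\in\R^K$ are distributed symmetrically about an unknown point $\mu$, and fix a seminorm $\phi$. We want a threshold $t$, computed from the data, for which the ball
\[ \mathcal C(t)=\{x\in\R^K:\phi(\bar Y-x)\le t\} \]
misses $\mu$ with probability at most $\alpha$. Such a threshold is called valid. A good threshold has two further properties. Its rejection probability $\Prob(\mu\notin\mathcal C(t))$ is close to $\alpha$, and its value is close to the ideal threshold $Q^*_\alpha$, the upper $\alpha$-quantile of $\phi(\bar Y-\mu)$.

\citet{ABR} obtained valid thresholds by flipping the signs of the residuals and adding a remainder to the resampled quantile. \citet{Z} showed that the quantile without remainder, $\traw$, is not valid. Extending a construction of \citet{CCW}, he defined a threshold $c^*$ that is valid under sign symmetry alone (his Theorem~4.2). He proved that $c^*/Q^*_\alpha\to1$ for fixed $K$ under fourth moments, and for the maximum norm under sub-exponential tails if $\log K=o(n^{1/5})$. In the second setting, he also proved that the rejection probability tends to $\alpha$ if $\log K=o(n^{1/3})$ (his Theorems~7.1 and~7.3). The same range was known for $\traw$ from \citet[Thm.~2.3]{CCKK22}. He left open whether the ratio can be controlled up to $n^{1/3}$.

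His proof for the ratio passes through a Gaussian approximation. Such approximations have recently been sharpened by \citet{LM} and \citet{CCKK26}. The latter paper bounds the error over rectangles by a multiple of $(\log K\log n)^{3/2}/\sqrt n$ and gives symmetric examples with an error of order at least $(\log K)^{3/2}/\sqrt n$. The exponent $1/3$ is thus the natural limit of that method.

Our main result does without a Gaussian approximation. For independent symmetric observations, arbitrary dimensions and arbitrary seminorms,
\begin{equation}\label{eq:main}
\frac{\max_t\phi(Y_t-\mu)}{nQ^*_\alpha}\to0\ \text{ in probability}\quad\Longrightarrow\quad\frac{c^*}{Q^*_\alpha}\to1\ \text{ in probability},
\end{equation}
with a nonasymptotic bound whose constant depends only on $\alpha$ (Section~\ref{sec:free}). For the maximum norm this gives $\log K=o(n^{1/2})$ for sub-exponential coordinates, $\log K=o(n)$ for sub-Gaussian ones, and no restriction for bounded ones. These are exactly the ranges in which $Q^*_\alpha$ can be estimated consistently by any method (Section~\ref{sec:range}).

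In the sub-exponential setting, we also show that the rejection probabilities of $c^*$ and $\traw$ are $\alpha+O(\log(2K)/\sqrt n)$. Beyond this range $c^*$ is conservative even for normal data, where its rejection probability tends to zero if $\log K/\sqrt n\to\infty$ (Section~\ref{sec:level}). To remove this defect, we compute the threshold from the rows of a randomized partial Hadamard matrix. The resulting threshold $c^\perp$ satisfies a two-sided guarantee for every sign-symmetric law (Section~\ref{sec:perp}), and \eqref{eq:main} holds for it as well. The table lists the admissible orders of $\log K$ under the assumptions of \citet[Thm.~7.3]{Z}. None of the four new entries can be enlarged.

\begin{center}
\begin{tabular}{lccc}
\toprule
 & $c^*$, \citet{Z} & $c^*$, this paper & $c^\perp$, this paper\\
\midrule
ratio to $Q^*_\alpha$ tends to $1$ & $o(n^{1/5})$ & $o(n^{1/2})$ & $o(n^{1/2})$\\
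rejection probability tends to $\alpha$ & $o(n^{1/3})$ & $o(n^{1/2})$ & $o(n)$\\
\bottomrule
\end{tabular}
\end{center}

The ingredients of $c^\perp$ have a long history. Balanced half-samples go back to \citet{McC}, and confidence intervals from groups of subsamples to \citet{Har}. The closest work is that of \citet{KH} and \citet{Kon}. They observe that a subgroup of balanced sign flips removes the unknown mean from the reference distribution, and they compute the resulting power for Gaussian data. When the patterns form such a subgroup, the exactness in Theorem~\ref{thm:exact} follows from their observation. The order of such a subgroup is a power of two dividing $n$, however, and is small for most $n$. We avoid the group structure by the randomization device of \citet{HG} and \citet{RBCT}. What we add is the two-sided guarantee for general $n$ and the analysis for non-Gaussian data in arbitrary dimension. All proofs are in the Supplement.

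\section{Notation}\label{sec:notation}

\subsection{Data and symmetry}

We keep the notation of \citet{Z}. Let $n\ge4$, $y_t=Y_t-\mu$, $\bar y=\bar Y-\mu$ and $e_t=Y_t-\bar Y$. A sign pattern is a vector $\eps\in\{\pm1\}^n$, and a dot denotes multiplication term by term.

\begin{assumption}\label{ass:SA}
For each sign pattern $\eps$, the arrays $\eps\cdot y=(\eps_1y_1,\dots,\eps_ny_n)$ and $y=(y_1,\dots,y_n)$ have the same law.
\end{assumption}

This holds in particular if the rows $y_t$ are independent and symmetric about $0$. We write
\[ T=\phi(\bar y),\qquad\bareps=\frac1n\sum_t\eps_t,\qquad T(\eps)=\phi\Big(\frac1n\sum_t\eps_ty_t\Big),\qquad E(\eps)=\phi\Big(\frac1n\sum_t\eps_te_t\Big). \]
The rejection probability of a threshold $t$ is $\Prob(T>t)$. Since $e_t=y_t-\bar y$,
\begin{equation}\label{eq:id}
|E(\eps)-T(\eps)|\le|\bareps|\,T.
\end{equation}

The upper $\gamma$-quantile of a random variable $X$ is $q=\inf\{x:\Prob(X>x)\le\gamma\}$, so that $\Prob(X>q)\le\gamma\le\Prob(X\ge q)$. For $T$ it is denoted by $Q^*_\gamma$, and for a standard normal variable $Z$ by $z_\gamma$. The symbols $\Prob_\eps$ and $\E_\eps$ refer to a uniform pattern with the data held fixed, and $\xi_\gamma$ is the upper $\gamma$-quantile of $T(\eps)$ under $\Prob_\eps$.

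\subsection{Sign patterns and thresholds}

Let $\mathcal E$ be a list of $N$ patterns chosen independently of the data, and let $k_\alpha=\lfloor\alpha N\rfloor$. Define
\begin{equation}\label{eq:c}
r(\eps)=\frac{E(\eps)}{1-|\bareps|},\qquad c(\mathcal E)=\text{the $(k_\alpha+1)$-th largest value of $r$ on $\mathcal E$},
\end{equation}
with $r(\pm\mathbf 1)=+\infty$. By Lemma~4.1 of \citet{Z}, this is his fixed-point threshold. We write $c^*$ for $c(\{\pm1\}^n)$, and $c^{\rm MC}$ for $c(\mathcal E)$ when $\mathcal E$ consists of $\mathbf 1$ and $N-1$ independent uniform patterns. The raw threshold $\traw$ is the upper $\alpha$-quantile of $E(\eps)$ under $\Prob_\eps$, so $\traw\le c^*$.

\section{A threshold from orthogonal patterns}\label{sec:perp}

The denominator in \eqref{eq:c} is the price of not knowing $\mu$. For a typical pattern, $|\bareps|$ is of order $n^{-1/2}$. We now choose the patterns so that it is at most $3/n$.

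Write $n=m+s$, where $4$ divides $m$ and $s\in\{0,1,2,3\}$. Take a partial Hadamard matrix with $N\ge2$ rows and $m$ columns, that is, a matrix of signs with mutually orthogonal rows. Permute its columns uniformly at random, and append $s$ columns of independent uniform signs. Call the rows of the resulting matrix $H_1,\dots,H_N$. Independently, draw $I$ uniformly from $\{1,\dots,N\}$, and set
\[ \eps^i=H_I\cdot H_i,\qquad c^\perp=c(\eps^1,\dots,\eps^N). \]
Then $\eps^I=\mathbf 1$, and $|\bareps^{\,i}|\le s/n$ for $i\ne I$. Thus $c^\perp$ is finite as soon as $N\ge1/\alpha$. It depends on the data only through the residuals.

One can always let $N\to\infty$ with $n$. Given $N$, take a prime $p\ge N$ with $p\equiv3\pmod 8$, Paley's Hadamard matrix of order $p+1$, and Sylvester's matrix of an order $2^k\ge p+1$. The two orders have greatest common divisor $4$. Copies of their first $N$ rows, placed side by side, therefore reach every sufficiently large $m$ divisible by $4$. In fact $N\ge(1/2-o(1))m$ is attainable \citep[Thm.~A]{dLL}, and a recent preprint obtains $N\ge m-O(m^{3/4})$ \citep{Had}.

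\begin{theorem}\label{thm:exact}
Let Assumption~\ref{ass:SA} hold and let $1/N\le\alpha<1$. For every $K$ and every seminorm,
\[ \Prob\big(T>c^\perp\big)\ \le\ \frac{k_\alpha}N\ \le\ \Prob\Big(T\ge\frac{n-s}{n+s}\,c^\perp\Big). \]
If $4$ divides $n$, the array $y$ has a Lebesgue density, and $\phi$ is not identically zero, then $\Prob(T>c^\perp)=k_\alpha/N$.
\end{theorem}

The first inequality is the guarantee known for $c^*$. The second says that, whatever the law, the open ball of radius $(1-6/n)c^\perp$ already misses $\mu$ with probability at least $k_\alpha/N$. No such statement holds for $c^*$, as Proposition~\ref{prop:gauss} will show. When $4$ divides $n$, we have $r(\eps^i)=E(\eps^i)$ for $i\ne I$, so $c^\perp$ is an order statistic of the sign-flipped residuals with no remainder at all.

\section{Efficiency in any dimension}\label{sec:eff}

\subsection{A dimension-free bound}\label{sec:free}

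The sum $\sum_ty_t$ has size about $nQ^*_\alpha$. We measure the share of its largest term by
\[ \delta=\inf\Big\{d>0:\ \Prob\big(\max_t\phi(y_t)>d\,nQ^*_\alpha\big)\le d\Big\}. \]
The hypothesis of \eqref{eq:main} says precisely that $\delta\to0$.

\begin{theorem}\label{thm:free}
Let $\alpha\in(0,1/2)$. There is a constant $C_\alpha$, depending only on $\alpha$, with the following property. For all $n$, $K$ and $\phi$, all independent symmetric rows with $Q^*_\alpha>0$, and all $u\in(0,1]$,
\[ \Prob\Big(\Big|\frac{c^*}{Q^*_\alpha}-1\Big|>u\Big)\le\frac{C_\alpha\,\delta}{u^4},\qquad\Prob\Big(\Big|\frac{c^\perp}{Q^*_\alpha}-1\Big|>u\Big)\le C_\alpha\Big(\frac{\delta}{u^4}+\frac1{Nu^2}\Big). \]
The second bound also holds for $c^{\rm MC}$.
\end{theorem}

The theorem also weakens the assumptions in fixed dimension. For i.i.d.\ rows with a fixed symmetric law and $0<\E\phi(y_1)^2<\infty$, we have $\max_t\phi(y_t)=o_P(\sqrt n)$, while $\liminf\sqrt n\,Q^*_\alpha>0$ by the central limit theorem. Hence two moments suffice for $c^*/Q^*_\alpha\to1$.

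The proof has two steps. First, the averages $\E_\eps(T(\eps)-x)_+$ are self-bounding functions of the data, and so they concentrate. For $x=0$ this is the theorem of \citet{BLM} on conditional Rademacher averages, which \citet{MS} extend to exchangeable weights. Using all values of $x$, we find that the sign-flip law is close to the law of $T$, up to small shifts of the argument and of the level. Second, a small shift of the level cannot move the quantile far.

\begin{lemma}\label{lem:gap}
Fix the data. Let $d\ge\max_t\phi(y_t)/n$, and let $\Sigma$ be the supremum of $n^{-1}(\sum_t\ell(y_t)^2)^{1/2}$ over linear functionals $\ell\le\phi$. For $x<x'$,
\begin{equation}\label{eq:dens}
(x'-x)\min\big\{\Prob_\eps(T(\eps)\le x),\,\Prob_\eps(T(\eps)\ge x')\big\}\le\pi\,\Sigma\;\Prob_\eps\big(x<T(\eps)<x'+2d\big).
\end{equation}
Consequently, for $0<\gamma'<\gamma<1$,
\begin{equation}\label{eq:gap}
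\xi_{\gamma'}-\xi_\gamma\le2d+\frac{\pi\,\Sigma\,(\gamma-\gamma')}{\min\{\gamma',1-\gamma\}}.
\end{equation}
\end{lemma}

For the maximum norm, $\sqrt n\,\Sigma$ is the largest root mean square of a column of $y$. At scales above $d$, inequality \eqref{eq:dens} is therefore the density lower bound that \citet[\S10]{Z} asks for. It follows from an $L^1$ Poincar\'e inequality of the kind proved by \citet{Tal}. \citet{DL} used related inequalities to bound the spacing of quantiles.

\subsection{The exact range of dimensions}\label{sec:range}

Let $\Psi:[0,\infty)\to[0,\infty]$ be nondecreasing with $\Psi(x)/x^2\to\infty$ as $x\to\infty$, and let $\Psi(1)<B<\infty$. Given dimensions $K=K_n$, let $\mathcal P_n$ be the class of laws with independent symmetric rows such that
\[ \max_{t,j}\E\Psi(|y_{tj}|)\le B,\qquad\max_j\frac1n\sum_t\E y_{tj}^2\ge1. \]
Only one column is required to have a variance bounded from below.

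\begin{theorem}\label{thm:range}
Let $\phi=\|\cdot\|_\infty$, $\alpha\in(0,1/2)$ and $N\to\infty$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $nK_n/\Psi(v\sqrt n)\to0$ for every $v>0$.
\item $c^*/Q^*_\alpha\to1$ and $c^\perp/Q^*_\alpha\to1$ in probability, uniformly over $\mathcal P_n$.
\item Some sequence of possibly randomized thresholds $t_n$, valid or not, satisfies $t_n/Q^*_\alpha\to1$ in probability, uniformly over $\mathcal P_n$.
\end{enumerate}
\end{theorem}

For $\Psi(x)=\exp\{(x/b)^\beta\}$, condition (i) reads $\log K=o(n^{\beta/2})$. After rescaling, the case $\beta=1$ covers the setting of \citet[Thm.~7.3]{Z}. For $\Psi(x)=x^q$ with $q>2$, the condition reads $K=o(n^{q/2-1})$. Bounded coordinates correspond to a function $\Psi$ that is eventually infinite, and then (i) always holds.

\section{The rejection probability for the maximum norm}\label{sec:level}

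In high dimension, $T$ may be so concentrated that a threshold within $1+o(1)$ of the ideal one almost never rejects. The rejection probability therefore needs a separate analysis. In this section $\phi=\|\cdot\|_\infty$ and $\alpha\in(0,1/2)$.

\begin{assumption}\label{ass:E}
The rows are independent and symmetric. For constants $\underline\sigma,b>0$ and all $t$ and $j$, we have $n^{-1}\sum_t\E y_{tj}^2\ge\underline\sigma^2$ and $\E\exp(|y_{tj}|/b)\le2$.
\end{assumption}

\begin{theorem}\label{thm:level}
Under Assumption~\ref{ass:E}, with $C$ depending only on $\alpha$, $\underline\sigma$ and $b$,
\begin{gather}
\alpha-C\,\frac{\log(2K)}{\sqrt n}\le\Prob(T>c^*)\le\Prob(T>\traw)\le\alpha+C\,\frac{\log(2K)}{\sqrt n},\label{eq:levela}\\
\alpha-C\Big(\sqrt{\frac{\log(2K)}n}+\frac1{\sqrt N}\Big)\le\Prob(T>c^\perp)\le\alpha.\label{eq:levelb}
\end{gather}
\end{theorem}

The threshold $\traw$ is the Rademacher multiplier bootstrap. For the maximum norm and fixed $\underline\sigma$ and $b$, \eqref{eq:levela} improves the bound $(\log^3(Kn)/n)^{1/2}$ of \citet[Thm.~2.3]{CCKK22}. Like them, we rely on the Littlewood--Offord theorem for polytopes of \citet{OST}. We use it in a form that needs many entries of each column to be large, but no upper bound on the entries.

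The range $\log K=o(n)$ given by \eqref{eq:levelb} cannot be widened to $\log K=O(n)$. Let $K=2^n$, let the columns of a fixed matrix $w$ run through $\{\pm1\}^n$, and give each row of $w$ an independent random sign. Then $T(\eps)=1$ for every pattern, so $r(\eps)\ge T$ by \eqref{eq:id}, and $c(\mathcal E)$ never rejects. The range $\log K=o(n^{1/2})$ for $c^*$ is sharp already for normal data.

\begin{proposition}\label{prop:gauss}
Let all $y_{tj}$ be independent standard normal variables, and let $\log K/\sqrt n\to\kappa\in(0,\infty]$. Let $G$ have the distribution function $\exp(-e^{-x})$ and be independent of $Z$. Let $x_\kappa$ be the upper $\alpha$-quantile of $G+2\kappa|Z|$, with $x_\infty=\infty$. Then
\[ \Prob(T>c^*)\to\Prob(G>x_\kappa)<\alpha. \]
If $\kappa<\infty$, then also $\sqrt n\,(c^*/\traw-1)\to(x_\kappa-x_0)/(2\kappa)$ in probability.
\end{proposition}

For fixed $K$, the last limit is $\sqrt{2/\pi}\approx0.80$ \citep[Thm.~7.2]{Z}, and Section~10 of that paper asks whether this value persists when $K$ grows. In general it does not. As $\kappa\to\infty$, our limit tends to $z_{\alpha/2}$, which is $1.96$ for $\alpha=0.05$. The role of $\log K/\sqrt n$ agrees with the approximate power calculations of \citet{Kon} for the maxT test.

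\section{Discussion}\label{sec:discussion}

For the width of the region, finite-sample validity has no first-order cost. In the classes of Section~\ref{sec:range}, the valid thresholds $c^*$ and $c^\perp$ estimate $Q^*_\alpha$ consistently whenever this is possible at all. For the rejection probability the choice of patterns matters, and orthogonal patterns remain accurate in dimensions where the full set does not.

The threshold $c^\perp$ has drawbacks. It is randomized, and it need not be smaller than $c^*$ on a given sample. Since $N\le n$, it is finite only if $n\ge1/\alpha$, whereas $c^*$ is finite for $n\ge1+\log_2(1/\alpha)$. Two questions remain open. Theorem~\ref{thm:free} gives $c^*$ a relative error $O_P(\delta^{1/4})$, and we do not know the optimal exponent. In fixed dimension with four moments, the rates of \citet{Z} are faster. We also do not know the exact range of $K$ in which $\traw$ has asymptotic level $\alpha$.

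\section*{Statement on AI use}

This paper, including its proofs, was written by the AI assistant Claude (Anthropic). No numerical experiments or formal verification were carried out.

\begin{thebibliography}{99}\small

\bibitem[Arlot et~al.(2010)]{ABR} S.~Arlot, G.~Blanchard and E.~Roquain (2010). Some nonasymptotic results on resampling in high dimension, I: Confidence regions. \emph{Ann. Statist.} 38, 51--82.

\bibitem[arXiv:2612.12372(2026)]{Had} An asymptotic form of the Hadamard conjecture (2026). Preprint, arXiv:2612.12372.

\bibitem[Boucheron et~al.(2003)]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart (2003). Concentration inequalities using the entropy method. \emph{Ann. Probab.} 31, 1583--1614.

\bibitem[Chernozhukov et~al.(2022)]{CCKK22} V.~Chernozhukov, D.~Chetverikov, K.~Kato and Y.~Koike (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} 50, 2562--2586.

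\bibitem[Chernozhukov et~al.(2026)]{CCKK26} V.~Chernozhukov, D.~Chetverikov, K.~Kato and Y.~Koike (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

\bibitem[Cs\'aji et~al.(2015)]{CCW} B.~Cs.~Cs\'aji, M.~C.~Campi and E.~Weyer (2015). Sign-perturbed sums: A new system identification approach for constructing exact non-asymptotic confidence regions in linear regression models. \emph{IEEE Trans. Signal Process.} 63, 169--181.

\bibitem[de~Launey and Levin(2010)]{dLL} W.~de~Launey and D.~A.~Levin (2010). A Fourier-analytic approach to counting partial Hadamard matrices. \emph{Cryptogr. Commun.} 2, 307--334.

\bibitem[Devroye and Lugosi(2008)]{DL} L.~Devroye and G.~Lugosi (2008). Local tail bounds for functions of independent random variables. \emph{Ann. Probab.} 36, 143--159.

\bibitem[Hartigan(1969)]{Har} J.~A.~Hartigan (1969). Using subsample values as typical values. \emph{J. Amer. Statist. Assoc.} 64, 1303--1317.

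\bibitem[Hemerik and Goeman(2018)]{HG} J.~Hemerik and J.~Goeman (2018). Exact testing with random permutations. \emph{TEST} 27, 811--825.

\bibitem[Ivanisvili et~al.(2020)]{IHV} P.~Ivanisvili, R.~van~Handel and A.~Volberg (2020). Rademacher type and Enflo type coincide. \emph{Ann. of Math.} 192, 665--678.

\bibitem[Kane(2014)]{Kane} D.~M.~Kane (2014). The average sensitivity of an intersection of half spaces. \emph{Res. Math. Sci.} 1, article 13.

\bibitem[Koning(2024)]{Kon} N.~W.~Koning (2024). More power by using fewer permutations. \emph{Biometrika} 111. arXiv:2307.12832.

\bibitem[Koning and Hemerik(2024)]{KH} N.~W.~Koning and J.~Hemerik (2024). More efficient exact group invariance testing: using a representative subgroup. \emph{Biometrika} 111. arXiv:2202.00967.

\bibitem[Lata{\l}a and Oleszkiewicz(1994)]{LO} R.~Lata{\l}a and K.~Oleszkiewicz (1994). On the best constant in the Khinchin--Kahane inequality. \emph{Studia Math.} 109, 101--104.

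\bibitem[Lopes and Masini(2026)]{LM} M.~E.~Lopes and R.~Masini (2026). High-dimensional Gaussian and bootstrap approximation: Near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

\bibitem[Maillard and Saumard(2026)]{MS} G.~Maillard and A.~Saumard (2026). Concentration of the bootstrap empirical process, with applications to statistical inference. arXiv:2603.29415.

\bibitem[McCarthy(1969)]{McC} P.~J.~McCarthy (1969). Pseudo-replication: Half samples. \emph{Rev. Int. Statist. Inst.} 37, 239--264.

\bibitem[O'Donnell et~al.(2019)]{OST} R.~O'Donnell, R.~A.~Servedio and L.-Y.~Tan (2019). Fooling polytopes. \emph{Proc. 51st ACM Symposium on Theory of Computing}. arXiv:1808.04035.

\bibitem[Ramdas et~al.(2023)]{RBCT} A.~Ramdas, R.~F.~Barber, E.~J.~Cand\`es and R.~J.~Tibshirani (2023). Permutation tests using arbitrary permutation distributions. \emph{Sankhy\=a A} 85, 1156--1177.

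\bibitem[Sibuya(1960)]{Sib} M.~Sibuya (1960). Bivariate extreme statistics, I. \emph{Ann. Inst. Statist. Math.} 11, 195--210.

\bibitem[Talagrand(1993)]{Tal} M.~Talagrand (1993). Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem. \emph{Geom. Funct. Anal.} 3, 295--314.

\bibitem[Zinovev(2026)]{Z} R.~Zinovev (2026). Confidence regions for a mean from sign-flipped residuals. arXiv:2611.40514.

\end{thebibliography}

\clearpage
\appendix
\begin{center}
{\large\bfseries SUPPLEMENT}
\end{center}

\section{Proofs for Section~\ref{sec:perp}}\label{app:perp}

We first record some facts that are used throughout. By \eqref{eq:c},
\begin{equation}\label{eq:rej}
T>c(\mathcal E)\iff\#\{\eps\in\mathcal E:\ r(\eps)\ge T\}\le k_\alpha.
\end{equation}
By \eqref{eq:id}, every pattern other than $\pm\mathbf 1$ satisfies
\begin{equation}\label{eq:r}
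\frac{T(\eps)-|\bareps|T}{1-|\bareps|}\le r(\eps)\le\frac{T(\eps)+|\bareps|T}{1-|\bareps|}.
\end{equation}
This gives the implications
\begin{equation}\label{eq:imp}
T(\eps)\ge T\quad\Longrightarrow\quad r(\eps)\ge T\quad\Longrightarrow\quad T(\eps)\ge(1-2|\bareps|)_+\,T,
\end{equation}
which also hold trivially for $\eps=\pm\mathbf 1$.

\subsection*{Proof of Theorem~\ref{thm:exact}}

Write $k=k_\alpha$ and $W_i=T(\eps^i)$, so that $T=W_I$. Let $W_{(1)}\ge\dots\ge W_{(N)}$ be the ordered values. Given $(H,I)$, the array $y'=H_I\cdot y$ has the law of $y$ by Assumption~\ref{ass:SA}. Hence $y'$, $H$ and $I$ are independent. Since $W_i=\phi(n^{-1}\sum_tH_{it}y'_t)$,
\begin{equation}\label{eq:unif}
I\text{ is uniform and independent of }(W_1,\dots,W_N).
\end{equation}

If $T>c^\perp$, then \eqref{eq:rej} and \eqref{eq:imp} give $\#\{i:W_i\ge W_I\}\le k$, that is, $W_I>W_{(k+1)}$. By \eqref{eq:unif}, this has probability at most $k/N$.

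The event $W_I\ge W_{(k)}$ has probability at least $k/N$. On it, at most $k-1$ indices have $W_i>T$. By \eqref{eq:r}, every other index $i\ne I$ has $r(\eps^i)\le T(n+s)/(n-s)$. Counting $I$ as well, at most $k$ values of $r$ exceed this bound. Hence $c^\perp\le T(n+s)/(n-s)$, which proves the second inequality.

If $s=0$, then $c^\perp$ equals one of the $W_i$ with $i\ne I$. Given the patterns, the pair $(\bar y,\,n^{-1}\sum_t\eps^i_ty_t)$ is the image of $y$ under a linear map onto $\R^{2K}$, so it has a density if $y$ does. The level sets of a nonzero seminorm are Lebesgue-null, so $W_i\ne T$ almost surely by Fubini's theorem. Thus $\Prob(T=c^\perp)=0$, and the two inequalities give the last claim. \qed

\section{Proofs for Section~\ref{sec:eff}}\label{app:eff}

For $g:\{\pm1\}^n\to\R$, write $g(\eps)=\sum_A\hat g(A)\eps_A$, where $A$ runs over the subsets of $[n]=\{1,\dots,n\}$ and $\eps_A=\prod_{t\in A}\eps_t$. Let $D_tg(\eps)=(g(\eps)-g(\eps^{(t)}))/2$, where $\eps^{(t)}$ is $\eps$ with its $t$-th sign reversed. For $\rho\in(0,1)$, the noise operator is
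\[ U_\rho g(\eps)=\E_\tau\,g(\eps\cdot\tau)=\sum_A\rho^{|A|}\hat g(A)\eps_A, \]
where the $\tau_t$ are independent signs with mean $\rho$. For $v\in\R^K$, let $\ell_v$ be a linear functional with $\ell_v\le\phi$ and $\ell_v(v)=\phi(v)$.

Under Assumption~\ref{ass:SA} we may take $y=\sigma\cdot w$, where $w$ has the law of $y$, $\sigma$ is a uniform pattern, and $w$, $\sigma$ and $\mathcal E$ are independent. Then
\begin{equation}\label{eq:orbit}
T=f(\sigma),\qquad T(\eps)=f(\sigma\cdot\eps),\qquad\text{where }f(\eps)=\phi\Big(\frac1n\sum_t\eps_tw_t\Big).
\end{equation}
The law of $T(\eps)$ under $\Prob_\eps$ depends only on $w$, and it is the conditional law of $T$ given $w$. Its mean is denoted by $R$, so $\E R=\E T$.

\subsection*{Technical lemmas}

\begin{lemma}\label{lem:self}
Let the rows be independent and symmetric with $\phi(y_t)\le nd$, and let $S(x)=\E_\eps(T(\eps)-x)_+$. Then $\Var S(x)\le d\,\E T$ for every $x\ge0$.
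\end{lemma}

\begin{proof}
Let $\psi=(\phi-x)_+$, and let $S_t$ be the value of $S=S(x)$ when $y_t$ is replaced by $0$. Since $\psi$ is convex, averaging over $\eps_t$ gives $S\ge S_t$. The triangle inequality gives $S-S_t\le d$. For $v=n^{-1}\sum_t\eps_ty_t$,
\[ \psi(v)-\psi(v-\eps_ty_t/n)\le\mathbf 1\{\phi(v)>x\}\,\ell_v(\eps_ty_t/n), \]
and the sum of the right-hand sides over $t$ is at most $\phi(v)$. Hence $\sum_t(S-S_t)\le R$. The Efron--Stein inequality now gives $\Var S\le\sum_t\E(S-S_t)^2\le d\,\E R$.
\end{proof}

The next lemma shows that, apart from one Fourier coefficient, orthogonal patterns sample the cube almost as well as independent ones.

\begin{lemma}\label{lem:sample}
Let $\mathcal E$ be the list used for $c^\perp$ or for $c^{\rm MC}$, and let $\sigma$ be an independent uniform pattern. For every fixed $g:\{\pm1\}^n\to\R$ there is a random variable $\Delta_g$ such that
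\[ \Big|\frac1N\sum_{\eps\in\mathcal E}g(\sigma\cdot\eps)-\E_\eps g\Big|\le|\hat g([m])|+|\Delta_g|,\qquad\E\Delta_g^2\le\frac3N\,\E_\eps g^2. \]
\end{lemma}

\begin{proof}
Put $\beta_A=N^{-1}\sum_{\eps\in\mathcal E}\eps_A\in[-1,1]$. The average in the statement equals $\sum_A\hat g(A)\beta_A\sigma_A$. Let $\Delta_g$ be the sum of the terms with $A\notin\{\emptyset,[m]\}$. Averaging over $\sigma$ gives $\E\Delta_g^2=\sum_{A\notin\{\emptyset,[m]\}}\hat g(A)^2\,\E\beta_A^2$, so it is enough to show that $\E\beta_A^2\le3/N$ for these sets. For the Monte Carlo list, $\E\beta_A^2=1/N$.

For the orthogonal list, $\beta_A^2=N^{-2}\sum_{i,j}(H_i\cdot H_j)_A$. If $i\ne j$, the first $m$ coordinates of $H_i\cdot H_j$ are uniform among the sign vectors with sum zero, and the others are independent uniform signs. So $\E(H_i\cdot H_j)_A=0$ unless $A\subseteq[m]$. In that case it equals a number $\chi_a$ depending only on $a=|A|$. Expanding $\prod_{t\le m}(1+zH_{it}H_{jt})$ gives
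\[ \sum_a\binom ma\chi_az^a=(1-z^2)^{m/2}. \]
Thus $\chi_a=0$ for odd $a$. For even $a$ with $0<a<m$, Vandermonde's identity gives
\[ |\chi_a|=\binom{m/2}{a/2}\Big/\binom ma\le\binom{m/2}{a/2}^{-1}\le\frac2m\le\frac2N. \]
The terms with $i=j$ contribute $1/N$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:gap}}

We first show that every function $g$ on the cube satisfies
\begin{equation}\label{eq:poinc}
\E_\eps|g-\E_\eps g|\le\pi\,\E_\eps\Big(\sum_t(D_tg)_+^2\Big)^{1/2}.
\end{equation}
The argument is the standard semigroup one; compare \citet{IHV}. Let $\psi=\operatorname{sign}(g-\E_\eps g)$. The Fourier expansion gives
\[ \E_\eps|g-\E_\eps g|=\sum_{A\ne\emptyset}\hat g(A)\hat\psi(A)=\int_0^1\sum_t\E_\eps\big[D_tg\;D_tU_\rho\psi\big]\,\frac{d\rho}\rho. \]
Reversing $\eps_t$ changes the sign of both factors, so the $t$-th term equals $2\E_\eps[(D_tg)_+D_tU_\rho\psi]$. The Fourier expansion also gives
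\[ D_tU_\rho\psi(\eps)=\frac\rho{1-\rho^2}\,\E_\tau\big[(\tau_t-\rho)\,\psi(\eps\cdot\tau)\big]. \]
The variables $(\tau_t-\rho)/\sqrt{1-\rho^2}$ are orthonormal and $|\psi|\le1$. By Bessel's inequality, $\sum_t(D_tU_\rho\psi)^2\le\rho^2/(1-\rho^2)$ at every point. The Cauchy--Schwarz inequality and $2\int_0^1(1-\rho^2)^{-1/2}d\rho=\pi$ now give \eqref{eq:poinc}.

Apply \eqref{eq:poinc} to $g(\eps)=\min\{\max\{T(\eps),x\},x'\}$. Its mean $\bar g$ lies in $[x,x']$, and
\[ \E_\eps|g-\bar g|\ge(\bar g-x)\,\Prob_\eps(T(\eps)\le x)+(x'-\bar g)\,\Prob_\eps(T(\eps)\ge x'), \]
which is at least the left-hand side of \eqref{eq:dens}. If $D_tg(\eps)>0$, then $T(\eps)>x$ and $T(\eps^{(t)})<x'$, so $x<T(\eps)<x'+2d$. Moreover, with $v=n^{-1}\sum_t\eps_ty_t$,
\[ (D_tg(\eps))_+\le\tfrac12\big(T(\eps)-T(\eps^{(t)})\big)_+\le|\ell_v(y_t)|/n. \]
Hence $(\sum_t(D_tg)_+^2)^{1/2}\le\Sigma\,\mathbf 1\{x<T(\eps)<x'+2d\}$, and \eqref{eq:dens} follows.

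For \eqref{eq:gap}, take $x=\xi_\gamma$ and $x'=\xi_{\gamma'}-2d$. There is nothing to prove unless $x<x'$. In that case the minimum in \eqref{eq:dens} is at least $\min\{1-\gamma,\gamma'\}$, and the probability on the right is at most $\gamma-\gamma'$. \qed

\subsection*{Proof of Theorem~\ref{thm:free}}

Rescale so that $Q^*_\alpha=1$. Let $c$ be any of the three thresholds, and read $1/N$ as $0$ in the case of $c^*$. Constants $C$ depend only on $\alpha$. We show that, for $0<h\le\min\{\alpha,1/2-\alpha\}/10$,
\begin{equation}\label{eq:goal}
\Prob(|c-1|>Ch)\le C\Big(\frac\delta{h^4}+\frac1{Nh^2}\Big).
\end{equation}
The theorem follows by taking $h$ to be a small multiple of $u$. We may assume that $\delta\le h^4$.

\emph{Truncation.} By right-continuity, $\Prob(\max_t\phi(y_t)>n\delta)\le\delta$. Replace each $y_t$ by $y_t\mathbf 1\{\phi(y_t)\le n\delta\}$. The new rows are independent and symmetric, and they give the same $T$ and $c$ outside an event of probability at most $\delta$. It is therefore enough to prove \eqref{eq:goal} for the new rows, to which all symbols now refer. They satisfy
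\begin{equation}\label{eq:trunc}
\Prob(T>1)\le\alpha+\delta,\qquad\Prob(T\ge1)\ge\alpha-\delta>0.
\end{equation}
Since $T\le n\delta$, the second inequality implies $1/n\le\delta$.

\emph{Moments.} We use the Khinchin--Kahane inequality with the optimal constant \citep{LO}: for any vectors $v_t$ in a normed space, $\E_\eps\|\sum_t\eps_tv_t\|^2\le2(\E_\eps\|\sum_t\eps_tv_t\|)^2$. It extends to seminorms by passing to a quotient. Since $|\ell|\le\phi$ for the functionals in Lemma~\ref{lem:gap},
\begin{equation}\label{eq:KK}
\Sigma^2\le\E_\eps T(\eps)^2\le2R^2.
\end{equation}
Let $M=\E T$. Lemma~\ref{lem:self} with $x=0$ gives $\E T^2\le2\E R^2\le2(M^2+M)$. If $M>1$, then by \eqref{eq:trunc}
\[ (M-1)^2\le\big(\E[T\,\mathbf 1\{T>1\}]\big)^2\le2(\alpha+\delta)(M^2+M)\le(\alpha+\tfrac12)(M^2+M). \]
As $\alpha+\frac12<1$, we conclude that $M\le C$ and $\E T^2\le C$.

\emph{The sign-flip quantiles.} By Lemma~\ref{lem:self} and Chebyshev's inequality, outside an event of probability $C\delta/h^4$,
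\[ R\le M+1,\qquad|S(x)-\E S(x)|<h^2/2\quad\text{for }x\in\{1-h,1,1+h\}. \]
We have $S(x)=\int_x^\infty\Prob_\eps(T(\eps)>z)\,dz$ and $\E S(x)=\int_x^\infty\Prob(T>z)\,dz$. With \eqref{eq:trunc}, this yields
\begin{align*}
\Prob_\eps(T(\eps)>1+h)&\le\frac{S(1)-S(1+h)}h<\Prob(T>1)+h\le\alpha+2h,\\
\Prob_\eps(T(\eps)>1-h)&\ge\frac{S(1-h)-S(1)}h>\Prob(T\ge1)-h\ge\alpha-2h.
\end{align*}
Put $\xi^-=\xi_{\alpha+3h}$ and $\xi^+=\xi_{\alpha-3h}$. The two inequalities give $\xi^-\le1+h$ and $\xi^+\ge1-h$, while \eqref{eq:gap} and \eqref{eq:KK} give $\xi^+-\xi^-\le Ch$. Therefore
\begin{equation}\label{eq:xi}
1-Ch\le\xi^-\le\xi^+\le1+Ch.
\end{equation}

\emph{The list of patterns.} Use \eqref{eq:orbit} and condition on $w$, which fixes $\xi^\pm$. Let
\[ g^+=\min\{1,(f-\xi^+)_+/h\},\qquad g^-=\min\{1,(f-\xi^-+h)_+/h\}. \]
Then $\E_\eps g^+\le\alpha-3h$ and $\E_\eps g^-\ge\alpha+3h$. Also $|\hat g^\pm([m])|\le\max|D_1g^\pm|\le\delta/h\le h/2$. Write $\Prob_{\mathcal E}$ for proportions within the list $\mathcal E$. By Lemma~\ref{lem:sample} and Chebyshev's inequality, outside an event of probability $24/(Nh^2)$,
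\begin{equation}\label{eq:prop}
\Prob_{\mathcal E}\big(T(\eps)>\xi^++h\big)\le\alpha-2h,\qquad\Prob_{\mathcal E}\big(T(\eps)>\xi^--h\big)\ge\alpha+2h.
\end{equation}
For the full set of patterns, \eqref{eq:prop} always holds.

\emph{Completion of the proof.} Call a pattern bad if $|\bareps|(1+T)>h$. The list is independent of the data. A uniform pattern has $\E\bareps^2=1/n$, and an orthogonal pattern other than $\eps^I$ has $\E\bareps^2=s/n^2\le1/n$. Counting the adjoined pattern $\mathbf 1$ separately, the expected proportion of bad patterns is at most $1/N+\E(1+T)^2/(nh^2)$. By Markov's inequality and $1/n\le\delta$, this proportion is at most $h$ outside an event of probability $1/(Nh)+C\delta/h^3$.

For a pattern that is not bad, \eqref{eq:id} gives $T(\eps)-h\le r(\eps)\le(T(\eps)+h)/(1-h)$. Outside the three exceptional events, \eqref{eq:prop} thus implies
\[ \Prob_{\mathcal E}\Big(r(\eps)>\frac{\xi^++2h}{1-h}\Big)\le\alpha-h,\qquad\Prob_{\mathcal E}\big(r(\eps)>\xi^--2h\big)\ge\alpha+h. \]
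Hence $\xi^--2h\le c\le(\xi^++2h)/(1-h)$, and \eqref{eq:xi} gives \eqref{eq:goal}. \qed

\subsection*{Proof of Theorem~\ref{thm:range}}

Write $z=z_{\alpha/2}$. Clearly (ii) implies (iii).

\emph{(i) implies (ii).} Take any sequence of laws from the classes $\mathcal P_n$. Since $\Psi(x)/x^2\to\infty$, the variables $y_{tj}^2$ are uniformly integrable. Lindeberg's theorem, applied to a column with average variance at least $1$, gives $\liminf\sqrt n\,Q^*_\alpha\ge z$. For each $d>0$ and all large $n$, Markov's inequality then gives
\[ \Prob\big(\max_{t,j}|y_{tj}|>d\,nQ^*_\alpha\big)\le\frac{nKB}{\Psi(dz\sqrt n/2)}\to0. \]
So $\delta\to0$, and Theorem~\ref{thm:free} applies.

\emph{(iii) implies (i).} Suppose that (i) fails. Then there are $v,a>0$ with $nK\ge a\Psi(v\sqrt n)$ along a subsequence, to which we restrict $n$. Put $p=\min\{1,a(B-\Psi(1))\}$ and $\mu=0$.

Under $\Prob_0$, let $y_t=\sigma_t(1,\dots,1)$ with independent uniform signs $\sigma_t$. Under $\Prob_1$, modify each of these rows independently with probability $p/n$, by multiplying one uniformly chosen coordinate by $v\sqrt n$. Both laws have i.i.d.\ symmetric rows. Both belong to $\mathcal P_n$ once $v\sqrt n\ge1$, because
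\[ \E_1\Psi(|y_{tj}|)\le\Psi(1)+\frac{p\,\Psi(v\sqrt n)}{nK}\le B. \]

Under $\Prob_0$, we have $\sqrt n\,Q^*_\alpha\to z$. Under $\Prob_1$, the number $J$ of modified rows tends in law to a Poisson variable with mean $p$. Condition on the indices and values of the modified rows. Let $j$ be the coordinate modified in the first of them, with $j=1$ if $J=0$. Then $\sqrt n\,\bar y_j$ is $n^{-1/2}$ times a sum of $n-J$ independent signs, plus a constant. This constant is $\pm v$ if $J=1$. Since $\Prob(|Z+a'|>x)\ge\Prob(|Z|>x)$ for all $a'$, the central limit theorem and Fatou's lemma give
\[ \liminf\Prob_1(\sqrt n\,T>x)\ge\Prob(|Z|>x)+pe^{-p}\big\{\Prob(|Z+v|>x)-\Prob(|Z|>x)\big\}. \]
The right-hand side exceeds $\alpha$ at $x=z$, and hence at some $x>z$. So $\sqrt n\,Q^*_\alpha\ge x$ under $\Prob_1$ for large $n$.

If (iii) held, the events $A_n=\{\sqrt n\,t_n\le(z+x)/2\}$ would satisfy $\Prob_0(A_n)\to1$ and $\Prob_1(A_n)\to0$. But $\Prob_1(A_n)\ge(1-p/n)^n\,\Prob_0(A_n)\to e^{-p}$, a contradiction. \qed

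\section{Proofs for Section~\ref{sec:level}}\label{app:level}

\subsection*{Technical lemma}

Up to the constant, the next lemma is due to \citet[\S7]{OST}. We include a short proof, whose first half is the edge-counting argument of \citet{Kane}.

\begin{lemma}\label{lem:LO}
Let $\lambda>0$ and $\theta\in(0,1]$. Suppose that each column of the $n\times K$ matrix $w$ has at least $\theta n$ entries of absolute value at least $\lambda$, and let $f(\eps)=\|n^{-1}\sum_t\eps_tw_t\|_\infty$. Then, for every $x\in\R$,
\[ \Prob_\eps\big(x-2\lambda/n<f\le x\big)\le\omega:=\frac3\theta\sqrt{\frac{2\log(2K)}n}. \]
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_{2K}$ be the columns of $w/n$ and their negatives, so that $f(\eps)=\max_i\langle a_i,\eps\rangle$. Choose sign vectors $v_i$, in opposite pairs, with $v_{it}a_{it}\ge0$, and set $v'_{it}=v_{it}\mathbf 1\{|a_{it}|\ge\lambda/n\}$. By the sub-Gaussian maximal inequality, both $\E_\eps\max_i|\langle v_i,\eps\rangle|$ and $\E_\eps\max_i|\langle v'_i,\eps\rangle|$ are at most $\Lambda=\sqrt{2n\log(2K)}$.

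Let $\partial(A)$ be $2^{-n}$ times the number of edges of the cube with exactly one endpoint in $A$. Let $A_i=\{\eps:\langle a_l,\eps\rangle\le x\text{ for all }l\le i\}$, so that $A_0$ is the whole cube, and let $F_i=A_{i-1}\setminus A_i$. We claim that
\begin{equation}\label{eq:kane}
\partial(A_i)-\partial(A_{i-1})\le\E_\eps\big[\mathbf 1_{F_i}\langle v_i,\eps\rangle\big].
\end{equation}
Consider an edge in direction $t$, with endpoints $\eps^\pm$ such that $\eps^\pm_t=\pm v_{it}$. In units of $2^{-n}$, it contributes $\mathbf 1_{F_i}(\eps^+)-\mathbf 1_{F_i}(\eps^-)$ to the right-hand side. If both endpoints or neither lie in $F_i$, it contributes $0$ to the left-hand side. If only $\eps^+$ does, it contributes at most $1$. If only $\eps^-$ does, then $\langle a_i,\eps^+\rangle\ge\langle a_i,\eps^-\rangle>x$, so $\eps^+\notin A_{i-1}$, and the edge contributes $-1$. This proves \eqref{eq:kane}. The sets $F_i$ are disjoint, so summing over $i$ gives $\partial(\{f\le x\})\le\Lambda$.

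Now let $x-2\lambda/n<f(\eps)=\langle a_i,\eps\rangle\le x$. Reversing any sign with $v'_{it}\eps_t=-1$ leads out of $\{f\le x\}$, and there are at least $(\theta n-\langle v'_i,\eps\rangle)/2$ such signs. Hence the probability $P$ in the statement satisfies $(\theta nP-\Lambda)/2\le\partial(\{f\le x\})\le\Lambda$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:level}}

\emph{Consequences of Assumption~\ref{ass:E}.} Put $\lambda=\underline\sigma/\sqrt2$ and $\theta=\underline\sigma^4/(192b^4)$. We have $\E y_{tj}^4\le24b^4$. With $p_j=n^{-1}\sum_t\Prob(|y_{tj}|\ge\lambda)$, the Cauchy--Schwarz inequality gives
\[ \frac{\underline\sigma^2}2\le\frac1n\sum_t\E\big[y_{tj}^2\mathbf 1\{|y_{tj}|\ge\lambda\}\big]\le(24b^4p_j)^{1/2}, \]
so $p_j\ge2\theta$. We may assume that $\log(2K)\le\theta^2n$, since otherwise the bounds involving $C$ are trivial for large $C$. Use \eqref{eq:orbit}, and let $\Omega$ be the event that $w$ satisfies the hypothesis of Lemma~\ref{lem:LO}. Then
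\begin{equation}\label{eq:prelim}
\Prob(\Omega^c)\le Ke^{-2\theta^2n}\le e^{-\theta^2n},\qquad\E T\le2b\sqrt{\log(2K)/n}.
\end{equation}
The first bound is Hoeffding's inequality. For the second, let $0<z\le1/b$. By symmetry, $\E e^{\pm zy_{tj}}=\E\cosh(zy_{tj})\le1+z^2b^2\,\E[\cosh(y_{tj}/b)-1]\le e^{z^2b^2}$. Jensen's inequality gives $n\E T\le(\log(2K)+nz^2b^2)/z$, and we take $z=b^{-1}\sqrt{\log(2K)/n}$.

\emph{Proof of \eqref{eq:levela}.} The middle inequality holds because $\traw\le c^*$. Fix $w\in\Omega$, so that $R>0$ and only $\sigma$ is random. Put
\[ \bar x=2R/\alpha,\qquad\eta=\omega\,(1+\sqrt n\,\bar x/\lambda),\qquad V_x(\sigma)=\Prob_\eps\big(|f(\sigma\cdot\eps)-x|\le2|\bareps|\,x\big). \]
We first show that
\begin{equation}\label{eq:V}
\Prob_\sigma(V_x>10\eta)\le\eta\qquad\text{for every }x\in[0,\bar x].
\end{equation}
Let $g=\exp\{-\sqrt n\,|f-x|/(2\bar x)\}$. Cutting both sides of $x$ into intervals of length $2\lambda/n$ and applying Lemma~\ref{lem:LO}, we get
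\[ \E_\eps g^2\le\E_\eps g\le2\omega\sum_{l\ge0}e^{-l\lambda/(\sqrt n\,\bar x)}\le2\eta. \]
The indicator of the event in $V_x$ is at most $g(\sigma\cdot\eps)(e^{\sqrt n\,\bareps}+e^{-\sqrt n\,\bareps})$. With $\rho=\tanh(n^{-1/2})$,
\[ e^{\sqrt n\,\bareps}=\cosh^n(n^{-1/2})\prod_t(1+\rho\eps_t)\le\sqrt e\,\prod_t(1+\rho\eps_t). \]
Since $g$ is even, it follows that $V_x\le2\sqrt e\,U_\rho g$. The function $U_\rho g$ has mean at most $2\eta$ and variance at most $\rho^2\E_\eps g^2\le2\eta/n$. It therefore exceeds $3\eta$ with probability at most $2/(n\eta)$. This is at most $\eta$, because $\eta^2\ge\omega^2\ge2/n$. As $6\sqrt e<10$, \eqref{eq:V} follows.

Suppose that $20\eta\le\alpha$. By Markov's inequality, $\xi_\gamma\le\bar x$ for all $\gamma\ge\alpha/2$.

For the lower bound, take $x=\xi_{\alpha-10\eta}$, and suppose that $T>x$ and $V_x\le10\eta$. By \eqref{eq:imp}, a pattern with $r(\eps)\ge T$ has $T(\eps)\ge(1-2|\bareps|)x$. Hence
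\[ \Prob_\eps(r(\eps)\ge T)\le\Prob_\eps(T(\eps)>x)+V_x\le\alpha, \]
and $T>c^*$ by \eqref{eq:rej}. The atoms of $f$ have mass at most $\omega\le\eta$, so $\Prob_\sigma(T>x)\ge\alpha-11\eta$. With \eqref{eq:V}, we get $\Prob_\sigma(T>c^*)\ge\alpha-12\eta$.

For the upper bound, take $x=\xi_{\alpha+11\eta}$, and suppose that $T\le x$ and $V_x\le10\eta$. By \eqref{eq:id}, a pattern with $T(\eps)>(1+2|\bareps|)x$ has $E(\eps)\ge T$. Hence
\[ \Prob_\eps(E(\eps)\ge T)\ge\Prob_\eps(T(\eps)\ge x)-V_x>\alpha, \]
and $T\le\traw$. With \eqref{eq:V}, we get $\Prob_\sigma(T>\traw)\le\alpha+12\eta$.

Thus both conditional rejection probabilities are within $20\eta/\alpha$ of $\alpha$, and this is trivially true if $20\eta>\alpha$. Averaging over $w$, the error is at most
\[ \frac{20\,\omega}\alpha\Big(1+\frac{2\sqrt n\,\E T}{\alpha\lambda}\Big)+\Prob(\Omega^c), \]
which is at most $C\log(2K)/\sqrt n$ by \eqref{eq:prelim}.

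\emph{Proof of \eqref{eq:levelb}.} If $N<1/\alpha$, then $c^\perp=\infty$ and both bounds are trivial. Otherwise the upper bound is Theorem~\ref{thm:exact}, and we keep the notation of its proof. Partition $\R$ into the cells $J_l=(2\lambda(l-1)/n,\,2\lambda l/n]$. Let $\nu$ be the largest proportion of the values $W_1,\dots,W_N$ that fall into a single cell.

Fix $w\in\Omega$ and let $g_l=\mathbf 1\{f\in J_l\}$. By Lemma~\ref{lem:LO}, $|\hat g_l([m])|\le\E_\eps g_l\le\omega$. Also $\sum_l\E_\eps g_l^2=1$. Lemma~\ref{lem:sample} gives $\nu\le2\omega+(\sum_l\Delta_{g_l}^2)^{1/2}$, where the sum has conditional mean at most $3/N$. Therefore
\begin{equation}\label{eq:nu}
\E\nu\le2\omega+\sqrt{3/N}+\Prob(\Omega^c).
\end{equation}

Suppose that $W_{(k+1)}+6\lambda/n<W_I\le\lambda$. By \eqref{eq:imp}, every index $i\ne I$ with $r(\eps^i)\ge T$ has $W_i\ge(1-6/n)W_I>W_{(k+1)}$. The index $I$ also has $W_I>W_{(k+1)}$. At most $k$ indices have this property, so $T>c^\perp$ by \eqref{eq:rej}.

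At least $k+1$ of the $W_i$ are greater than or equal to $W_{(k+1)}$, and the interval $[W_{(k+1)},W_{(k+1)}+6\lambda/n]$ meets four cells. By \eqref{eq:unif},
\[ \Prob(T>c^\perp)\ge\frac{k+1}N-4\,\E\nu-\Prob(T>\lambda)\ge\alpha-4\,\E\nu-\frac{\E T}\lambda. \]
Now \eqref{eq:levelb} follows from \eqref{eq:prelim} and \eqref{eq:nu}. \qed

\subsection*{Proof of Proposition~\ref{prop:gauss}}

Define $b_K$ by $K\Prob(|Z|>b_K)=1$, and put $L(x)=b_K(\sqrt n\,x-b_K)$. By the asymptotics of the normal tail, $b_K^2\sim2\log K$ and $K\Prob(|Z|>b_K+x/b_K)\to e^{-x}$. Hence $L(T)\to G$ in law.

For a pattern $\eps\ne\pm\mathbf 1$, the vector $n^{-1/2}\sum_t\eps_te_t=n^{-1/2}\sum_t(\eps_t-\bareps)y_t$ has independent centered normal coordinates with variance $1-\bareps^2$. So $G(\eps)=L\big(E(\eps)/\sqrt{1-\bareps^2}\big)$ has the law of $L(T)$.

Let $\eps,\eps'$ be independent uniform patterns. Given them, the correlation between corresponding coordinates of the two vectors is
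\[ \frac{n^{-1}\sum_t\eps_t\eps'_t-\bareps\,\bareps'}{\sqrt{(1-\bareps^2)(1-\bareps'^2)}}, \]
which lies in $[-1/2,1/2]$ with probability tending to one. Let $Z_1,Z_2$ be jointly normal with unit variances and such a correlation. For $u=b_K+x/b_K$ and $u'=b_K+x'/b_K$,
\[ K\,\Prob(|Z_1|>u,\ |Z_2|>u')\le4K\,\Prob\big(\sqrt3\,Z>u+u'\big)=K^{-1/3+o(1)}\to0. \]
The conditional probability of $\{G(\eps)\le x,\ G(\eps')\le x'\}$ is therefore $(1-(e^{-x}+e^{-x'}+o(1))/K)^K$, uniformly over these pairs of patterns. This is the asymptotic independence of normal extremes due to \citet{Sib}. It follows that $(G(\eps),\sqrt n\,\bareps)$ and $(G(\eps'),\sqrt n\,\bareps')$ converge jointly to two independent copies of $(G,Z)$.

With $\varrho=\{(1+|\bareps|)/(1-|\bareps|)\}^{1/2}$, which is $1+|\bareps|+O(\bareps^2)$ for small $\bareps$, we have
\[ L(r(\eps))=\varrho\,G(\eps)+b_K^2(\varrho-1). \]
Since $b_K^2/\sqrt n\to2\kappa$, the variables $L(r(\eps))$ and $L(r(\eps'))$ converge jointly to independent copies of $G+2\kappa|Z|$. For $\kappa=\infty$, they tend to $+\infty$ in probability. The first two moments of $\Prob_\eps(L(r(\eps))>x)$ thus converge to $\Prob(G+2\kappa|Z|>x)$ and to its square, and so
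\[ \Prob_\eps\big(L(r(\eps))>x\big)\to\Prob(G+2\kappa|Z|>x)\quad\text{in probability, for every }x. \]
For finite $\kappa$ the limit is continuous and strictly decreasing in $x$, and for $\kappa=\infty$ it equals $1$. In both cases $L(c^*)\to x_\kappa$ in probability. This proves the first claim, since $x_\kappa>x_0$ and $\Prob(G>x_0)=\alpha$.

For finite $\kappa$, the same argument applies to $E(\eps)$, with $\varrho$ replaced by $\sqrt{1-\bareps^2}$. As $b_K^2/n\to0$, it gives $L(\traw)\to x_0$ in probability. Hence
\[ \frac{c^*}{\traw}-1=\frac{L(c^*)-L(\traw)}{b_K^2+L(\traw)}=\frac{x_\kappa-x_0+o_P(1)}{2\kappa\sqrt n}, \]
which is the second claim. \qed

\end{document}
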